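\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title{A short proof of Polymerakis' spectral estimate\\ for Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Riemannian submersion whose fibers have bounded mean curvature, Polymerakis
estimated the bottom of the spectrum of the total space in terms of the base and
the fibers. We derive this estimate and its equality case from one pointwise
inequality for a lifted vector field. We also recover the resulting criterion for
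discreteness of the spectrum.
\end{abstract}

\section{Introduction}

On a Riemannian product, the bottom of the spectrum of the Laplacian is the sum of
the bottoms of the spectra of the factors. For a Riemannian submersion, this
identity survives as an inequality, with a loss governed by the mean curvature of
the fibers. This note gives a short proof of that fact.

Let $p \colon M_2 \to M_1$ be a Riemannian submersion, with fibers
$F_x = p^{-1}(x)$, and let $H$ be the unnormalized mean curvature vector of the
fibers. Cavalcante and Manfio \cite{CM} bounded $\lambda_0(M_2)$ from below when
$\|H\|$ is suitably bounded and the base is hyperbolic space or belongs to certain
related classes. The main theorem of Polymerakis' paper \cite{P1} removes all
assumptions on the base and adds a term coming from the fibers. Neither manifold
has to be complete.

\begin{theorem}[{\cite[Theorem 1.1]{P1}}]\label{main}
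If the fibers of a Riemannian submersion $p \colon M_2 \to M_1$ satisfy
$\|H\| \le C \le 2\sqrt{\lambda_0(M_1)}$ for a constant $C$, then
\[
\lambda_0(M_2) \ge \big(\sqrt{\lambda_0(M_1)} - C/2\big)^2 + \ell,
\qquad \text{where } \ell := \inf_{x \in M_1} \lambda_0(F_x).
\]
If the two sides agree and $\lambda_0(M_1) \notin \sigma_{\ess}(M_1)$, then
$\lambda_0(F_x) = \ell$ for almost every $x \in M_1$.
\end{theorem}

The proof in \cite{P1} sends a test function $f$ on $M_2$ to its pushdown
$x \mapsto (\int_{F_x} f^2)^{1/2}$. This function is differentiated with the first
variation formula, shown to be Lipschitz, and treated on its zero set with
Rademacher's theorem. Its Rayleigh quotient is then compared with that of $f$. The
equality case rests on the convergence of a minimizing sequence of pushdowns, taken
from \cite{P3}. The sequel \cite{P2}, on fibers of basic mean curvature, follows
the same route, and we know of no other proof of Theorem \ref{main}.

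We use neither pushdowns nor minimizing sequences. We take a positive Dirichlet
eigenfunction $\psi$ of a Schr\"odinger operator on a domain of the base, lift
$-t \grad \ln \psi$ to $M_2$ for a suitable constant $t \in [0,1]$, complete a
square, and integrate by parts once. The zero potential gives the inequality. A
step potential, placed where $\lambda_0(F_x)$ exceeds $\ell$ by a fixed amount,
gives the equality case.

The closest earlier argument is due to Bessa, Montenegro and Piccione
\cite[Subsection 3.3]{BMP}. For closed minimal fibers, they lift $-\grad \ln \psi$
and apply the vector field form \cite{BM} of Barta's inequality \cite{Barta}.
Cavalcante and Manfio argue similarly with a lifted Busemann function. We make
three changes to the argument of \cite{BMP}. The factor $t$ absorbs the mean
curvature. Only the horizontal part of the energy is spent, which leaves the
vertical part for the term $\ell$. Finally, we allow a potential. The underlying
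devices are familiar: the factor $t$ amounts to replacing $\psi$ by $\psi^t$, as
in the supersolution construction of Hardy inequalities (see \cite{DFP}), and the
bottom of the spectrum of the fiber acts as a potential in the Born--Oppenheimer
approximation and in Baider's work on warped products \cite{Baider}.

For completeness, we also deduce the main application given in \cite{P1}, which
for minimal fibers goes back to \cite{BMP}.

\begin{corollary}[\cite{P1}]\label{discrete}
Suppose that $M_1$ and $M_2$ are complete, and that the fibers of the Riemannian
submersion $p \colon M_2 \to M_1$ are closed, with $\|H\|$ bounded. Then
$\sigma_{\ess}(M_2)$ is empty exactly when $\sigma_{\ess}(M_1)$ is empty.
\end{corollary}

Section \ref{prelim} fixes the notation and lists the textbook facts that we need.
Section \ref{bounded} contains the proof of Theorem \ref{main}, and Section
\ref{closed} that of Corollary \ref{discrete}. No result of \cite{P1,P2,P3} is
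assumed.

\section{Preliminaries}\label{prelim}

Manifolds have no boundary. They are connected, with the possible exception of
fibers and open subsets. A domain is a connected open set. Our sign convention is
$\Delta = -\diver \grad$.

Let $V \ge 0$ be a bounded measurable function on a Riemannian manifold $M$. We
identify $\Delta + V$ with its Friedrichs extension from $C_c^\infty(M)$, whose
form domain is $H_0^1(M)$. The bottoms of its spectrum and its essential spectrum
are $\lambda_0(\Delta+V)$ and $\lambda_0^{\ess}(\Delta+V)$, where
$\inf \emptyset = +\infty$. For $V=0$ we write $\lambda_0(M)$ and
$\lambda_0^{\ess}(M)$, and the essential spectrum is the closed set
$\sigma_{\ess}(M)$. Rayleigh's principle says that
\begin{equation}\label{rayleigh}
\lambda_0(\Delta+V) = \inf_{f \neq 0}
\frac{\int_M (\|\grad f\|^2 + V f^2)}{\int_M f^2},
\end{equation}
where $f$ ranges over $C_c^\infty(M)$ or, equivalently, over $H_0^1(M)$. The
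minimizers in $H_0^1(M)$ are exactly the eigenfunctions with eigenvalue
$\lambda_0(\Delta+V)$, and are called \emph{ground states}. We use two standard
facts.

\begin{itemize}
\item[(A)] Both $\lambda_0(\Delta+V)$ and $\lambda_0^{\ess}(\Delta+V)$ are
non-decreasing in $V$, and a ground state exists if the first is smaller than the
second. This is part of the min-max principle \cite[Section XIII.1]{RS}. On a
relatively compact domain the essential spectrum is empty by Rellich's theorem, so
a ground state always exists there.

\item[(B)] If $M$ is connected and $V$ is smooth, then a ground state $\psi$ is
smooth and has no zeros. Indeed, $|\psi|$ also minimizes \eqref{rayleigh}, so
$\psi$ and $|\psi|$ are smooth by elliptic regularity, and $|\psi|>0$ by the
strong maximum principle \cite[Theorem 3.5]{GT}.
\end{itemize}

\subsection{Riemannian submersions}

Let $p \colon M_2 \to M_1$ be a (surjective) Riemannian submersion. Superscripts
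$h$ and $v$ indicate horizontal and vertical components. For a function $u$ and a
vector field $X$ on $M_1$, we write $\tilde u = u \circ p$, and $\tilde X$ for the
horizontal lift of $X$. Then
\begin{equation}\label{div}
\diver \tilde X = \widetilde{\diver X} - \langle H, \tilde X \rangle
\end{equation}
(see \cite[Lemma 3.1]{CM}). Indeed, the horizontal trace of $\nabla \tilde X$ is
$\widetilde{\diver X}$, because $(\nabla_{\tilde E} \tilde X)^h$ is the lift of
$\nabla_E X$. The vertical trace, in a vertical orthonormal frame $(e_i)$, is
$\sum_i \langle \nabla_{e_i} \tilde X, e_i \rangle
= -\sum_i \langle \tilde X, \nabla_{e_i} e_i \rangle = -\langle \tilde X, H\rangle$.

Since $p$ is a projection in suitable local coordinates, for $w \in C_c(M_2)$ the
function $x \mapsto \int_{F_x} w$ is continuous, and its integral over $M_1$ is
$\int_{M_2} w$. Each fiber is properly embedded, so $C_c^\infty(F_x)$ consists of
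the restrictions of functions in $C_c^\infty(M_2)$. Thus, for $a \in \mathbb{R}$,
Rayleigh's principle on $F_x$ reads
\begin{equation}\label{fiber}
\lambda_0(F_x) \ge a \iff
\int_{F_x} \|(\grad f)^v\|^2 \ge a \int_{F_x} f^2
\quad \text{for all } f \in C_c^\infty(M_2).
\end{equation}

\section{Submersions with fibers of bounded mean curvature}\label{bounded}

In this section we assume that $\|H\| \le C \le 2\sqrt{\lambda_0(M_1)}$.
Connectedness of $M_2$ is not used. Both parts of Theorem \ref{main} come from the
following bound on the horizontal energy.

\begin{proposition}\label{horizontal}
For every smooth, bounded $V \ge 0$ on $M_1$ and every $f \in C_c^\infty(M_2)$,
\begin{equation}\label{key}
\int_{M_2} \big( \|(\grad f)^h\|^2 + \tilde V f^2 \big)
\ge \big(\sqrt{\lambda_0(\Delta+V)} - C/2\big)^2 \int_{M_2} f^2 .
\end{equation}
\end{proposition}

\begin{proof}
Choose a relatively compact domain $D \subset M_1$ containing $p(\supp f)$. By (A)
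and (B), the operator $\Delta+V$ on $D$ has a smooth ground state $\psi>0$. By
\eqref{rayleigh}, its eigenvalue satisfies $\nu \ge \lambda_0(\Delta+V) \ge C^2/4$.
Hence $C = 2(1-t)\sqrt{\nu}$ for some $t \in [0,1]$.

The vector field $X = -\grad \ln \psi$ satisfies $\diver X = \nu - V + \|X\|^2$.
Put $Y = t\tilde X$ on $p^{-1}(D)$. From \eqref{div} and
$\|H\| \le 2(1-t)\sqrt{\nu}$, we get
\begin{align*}
\diver Y - \|Y\|^2 + \tilde V
&= t\nu + (1-t)\tilde V + t(1-t)\|\tilde X\|^2 - t\langle H, \tilde X\rangle \\
&\ge t\nu + t(1-t)\big(\|\tilde X\|^2 - 2\sqrt{\nu}\,\|\tilde X\|\big) \\
&= t^2\nu + t(1-t)\big(\|\tilde X\| - \sqrt{\nu}\big)^2 \;\ge\; t^2 \nu .
\end{align*}
As $Y$ is horizontal, expanding $\|(\grad f)^h + fY\|^2 \ge 0$ now gives
\[
\|(\grad f)^h\|^2 + \tilde V f^2 + \diver(f^2 Y)
\ge \big(\diver Y - \|Y\|^2 + \tilde V\big) f^2 \ge t^2 \nu f^2 .
\]
Integrate over $p^{-1}(D)$. The divergence term drops out, since $f$ has compact
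support there, and
$t\sqrt{\nu} = \sqrt{\nu} - C/2 \ge \sqrt{\lambda_0(\Delta+V)} - C/2 \ge 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Integrating \eqref{fiber} over $M_1$ gives
$\int_{M_2} \|(\grad f)^v\|^2 \ge \ell \int_{M_2} f^2$. Adding \eqref{key} with
$V=0$ proves the inequality.

For the second statement, it is enough to show that
$A = \{x : \lambda_0(F_x) \ge \ell + c\}$ has measure zero for each $c>0$. By
\eqref{fiber}, $A$ is an intersection of closed sets, hence closed. The step
function $W = c\,\mathbf{1}_A$ is therefore the pointwise limit of smooth cutoffs
$V_n$ with $W \le V_n \le c$. Since
$\lambda_0(\Delta+V_n) \ge \lambda_0(\Delta+W) \ge C^2/4$, dominated convergence
shows that \eqref{key} holds for $W$ too. By \eqref{fiber}, we also have
$\int_{M_2} \|(\grad f)^v\|^2 \ge \int_{M_2} (\ell + \tilde W) f^2$. Adding the
two inequalities yields
\begin{equation}\label{improved}
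\lambda_0(M_2) \ge \big(\sqrt{\lambda_0(\Delta+W)} - C/2\big)^2 + \ell .
\end{equation}

Assume now that equality holds in the theorem and that
$\lambda_0(M_1) \notin \sigma_{\ess}(M_1)$. Then \eqref{improved} and (A) give
\[
\lambda_0(\Delta+W) = \lambda_0(M_1) < \lambda_0^{\ess}(M_1)
\le \lambda_0^{\ess}(\Delta+W),
\]
so $\Delta+W$ has a ground state $\varphi$ of unit $L^2$-norm. By \eqref{rayleigh},
\[
\lambda_0(M_1) = \int_{M_1} \|\grad \varphi\|^2 + c \int_A \varphi^2
\ge \lambda_0(M_1) + c \int_A \varphi^2 .
\]
Thus $\int_A \varphi^2 = 0$, and $\varphi$ is a ground state of $\Delta$ itself.
By (B) it has no zeros, so $A$ has measure zero.
\end{proof}

\begin{remark}
The bound \eqref{improved} was obtained without the assumptions of the equality
case. It is valid for every $c>0$, and is at least as strong as the bound of
Theorem \ref{main}.
\end{remark}

\section{Submersions with closed fibers}\label{closed}

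For a complete manifold $M$, the decomposition principle of Donnelly and Li
\cite{DL} gives
\begin{equation}\label{persson}
\lambda_0^{\ess}(M) = \sup \{ \lambda_0(M \smallsetminus K) : K \subset M
\text{ compact} \}
\end{equation}
(see \cite[Proposition 3.2]{BMP}). We combine this with Theorem \ref{main} and a
matching upper bound. This deduction, including the choice of test functions,
follows \cite[Section 4]{P1}, but bypasses the auxiliary operator used there.

\begin{proof}[Proof of Corollary \ref{discrete}]
Let $C = \sup \|H\|$. A Riemannian submersion with complete total space is a fiber
bundle \cite{Hermann}. Hence $p$ is proper, and the volume $m(x)$ of $F_x$ is a
smooth positive function of $x$. For a compactly supported vector field $X$ on
$M_1$, integrating \eqref{div} gives
\[
\int_{M_1} \langle \grad m, X \rangle = -\int_{M_2} \widetilde{\diver X}
= -\int_{M_2} \langle H, \tilde X \rangle \le C \int_{M_1} m \|X\| .
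\]
As $X$ is arbitrary, $\|\grad m\| \le Cm$.

We claim that every non-empty open $U \subset M_1$ satisfies
\begin{equation}\label{twosided}
\sqrt{\lambda_0(U)} - C/2 \le \sqrt{\lambda_0(p^{-1}(U))}
\le \sqrt{\lambda_0(U)} + C/2 .
\end{equation}
The first inequality is trivial if $C > 2\sqrt{\lambda_0(U)}$. Otherwise it follows
from Theorem \ref{main}, applied over each component of $U$. For the second, take
$g \in C_c^\infty(U)$ and let $f \in C_c^\infty(p^{-1}(U))$ be the lift of
$g/\sqrt{m}$. Then $\|f\|_{L^2} = \|g\|_{L^2}$ and
\[
\|\grad f\|_{L^2} = \Big\| \grad g - \frac{g}{2m} \grad m \Big\|_{L^2}
\le \|\grad g\|_{L^2} + \frac{C}{2} \|g\|_{L^2},
\]
which proves the claim.

If $M_1$ is compact, then so is $M_2$, and both essential spectra are empty.
Otherwise, apply \eqref{twosided} to $U = M_1 \smallsetminus K$ with $K$ compact.
The sets $p^{-1}(K)$ are compact, and every compact subset of $M_2$ lies in one of
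them. By \eqref{persson}, $\lambda_0^{\ess}(M_1)$ and $\lambda_0^{\ess}(M_2)$ are
therefore both finite or both infinite.
\end{proof}

\end{document}
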